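# Time-asymptotic stability of large-amplitude shock profiles for the Israel–Stewart equations of relativistic viscous fluids

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study planar shock waves in the conformal Israel–Stewart theory of relativistic viscous fluids. A shock has a smooth profile when it is slower than the fastest characteristic of the upstream state. The general stability theory for such profiles requires either small amplitude or an unverified spectral condition. We prove that every smooth causal profile is asymptotically stable, up to a time-dependent shift, for a range of transport coefficients containing the standard kinetic and holographic values. We also treat the closure whose maximal characteristic speed is the speed of light. There the result applies to all shocks, with arbitrarily large Lorentz factor. The perturbation is planar and small in $H^2$, with no integrability or zero-mass condition. The main step is an energy identity for the perturbed energy and momentum fluxes, weighted by the reciprocal enthalpy density of the profile.

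## 1. Introduction

Planar flows of a conformal fluid in the Israel–Stewart theory [13] obey

$$
\begin{cases}
\partial_\beta T^{\alpha\beta}=0,\qquad T^{\alpha\beta}=e\,u^\alpha u^\beta+P\,n^\alpha n^\beta,\qquad P=\frac e3+\Pi,\\[1mm]
\tau\Big(D\Pi+\big(\tfrac43me+\lambda\Pi\big)N\varphi\Big)+\Pi=0,\qquad \tau=\tau_0e^{-1/4},
\end{cases}\tag{1.1}
$$

where $(x^0,x^1)=(t,x)$. The unknowns are the energy density $e>0$, the rapidity $\varphi$ and the longitudinal viscous stress $\Pi$. The velocity is $v=\tanh\varphi$, and

$$
u=(\cosh\varphi,\sinh\varphi),\quad n=(\sinh\varphi,\cosh\varphi),\quad D=u^\alpha\partial_\alpha,\quad N=n^\alpha\partial_\alpha .
$$

The constants $\tau_0,m,\lambda$ are positive, and $\eta=m\tau e$ is the shear viscosity. As is common, terms quadratic in $\Pi$ are omitted from the relaxation equation.

The minimal conformally invariant theory has $\lambda=4/3$, and its holographic coefficients give $m=2/(3(2-\ln2))$ [1]. The fourteen-moment approximation for a massless gas gives $m=4/15$ and $\lambda=38/21$ [5]. These equations are standard in the description of heavy-ion collisions, and shocks are among their basic tests [3].

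Olson–Hiscock [21] showed that smooth shock profiles in Israel–Stewart theory exist only below a critical Mach number. De Oliveira–Denicol [20] recently studied this breakdown further. For the existence of profiles in other causal theories, see Freistühler–Temple [7], Freistühler [6] and Chaddha–Reintjes [4].

Less is known about stability. Weak profiles of general relaxation systems are spectrally stable by Plaza–Zumbrun [22] and Mascia–Zumbrun [18]. Bärlin [2] proved the corresponding small-amplitude result for a second-order hyperbolic regularization modeled on relativistic dissipation. At large amplitude, Mascia–Zumbrun [17] proved nonlinear stability under $L^1\cap H^2$ perturbations, assuming spectral stability. To our knowledge, that assumption has not been verified for any Israel–Stewart shock outside the small-amplitude regime.

In this paper we prove nonlinear stability without a smallness assumption on the shock and without a spectral hypothesis.

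The first difficulty is to find a dissipative energy. For the nonrelativistic barotropic Navier–Stokes equations, large shocks can be treated by antiderivatives and an effective velocity in mass coordinates, as in Vasseur–Yao [25] and He–Huang [11]. System (1.1) has no conserved particle number, and the frame $(u,n)$ varies strongly across the profile. This produces zero-order couplings that are not small. We resolve the perturbed fluxes in the frame of the profile, complete them by a third variable, and use the weight $1/(e+P)$. The dissipation is then a quadratic form in three variables, whose positivity we prove by hand.

The second difficulty is that a general $H^2$ perturbation has no antiderivative in $L^2$. Flux variables avoid this problem, as observed by Goodman [9], but they do not detect translations of the profile. We recover the missing direction from a shift and a weighted Poincaré inequality.

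Combining a weight, a shift and a Poincaré inequality is the scheme of the $a$-contraction method of Kang–Vasseur [14] and Kang–Vasseur–Wang [15]. Huang–Wang–Zhang [12] used a profile-dependent weight of large variation to reach arbitrary strength for the cubic scalar law. Our weight is of this kind, although it acts on flux variables. Our derivative estimates follow the damping argument of [17], which uses Goodman's weights [8] and Kawashima's compensators [24]. Cubic terms are removed by a normal form argument, as in [23].

Section 2 describes the profiles and states the theorem. Section 3 constructs the flux variables, the weight and the shift, and reduces the theorem to an a priori estimate. That estimate is proved in Section 4. Section 5 contains the algebraic proof of positivity.

## 2. Preliminaries and main result

**Hyperbolic structure.** Set

$$
h=e+P,\qquad s=\frac\Pi h,\qquad K_0=\frac13+m,\qquad b=\lambda-m,\qquad K=K_0+bs .
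$$

For classical solutions, (1.1) is equivalent to

$$
De+hN\varphi=0,\qquad hD\varphi+NP=0,\qquad DP-K\,De+\frac\Pi\tau=0. \tag{2.1}
$$

The characteristic speeds in the fluid frame are $0$ and $\pm\sqrt K$. We therefore call a profile *causal* if $K\le1$ along it.

Where $K>0$ and $Kv^2<1$, the vector $W=(e,\varphi,\Pi)$ satisfies

$$
W_t+A(W)W_x=Q(W),\qquad Q(W)=\Pi\,Q_0(W), \tag{2.2}
$$

with $A,Q_0$ smooth. The eigenvalues $\Lambda_i$ of $A$ are the distinct numbers $v$ and $(v\pm\sqrt K)/(1\pm v\sqrt K)$. We always have $b\ge0$ and $K_0\le1$ below.

**Shock profile.** After a Lorentz boost and a reflection, a Lax shock of the ideal fluid is stationary, with end states $W_\pm=(e_\pm,\varphi_\pm,0)$ such that

$$
\frac1{\sqrt3}<v_-<1,\qquad v_+=\frac1{3v_-},\qquad \frac{4e_\pm v_\pm}{3(1-v_\pm^2)}=J>0 .
$$

Write $z=1-v^2$ and $\theta=N\varphi$.

**Lemma 2.1.** *If $v_-^2<K_0$, there is a smooth stationary solution $\bar W$ with $\bar W(\pm\infty)=W_\pm$, unique up to translation. Along it,*

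$$
h=\frac{Jz}{v},\qquad s=\frac{(v_--v)(v-v_+)}{z},\qquad \theta=z^{-3/2}v'=-\frac{s}{\tau(K-v^2)}<0. \tag{2.3}
$$

*The function $\omega=-\theta$ is comparable to $s$, and on $\mathbb R_\pm$ it is comparable to $e^{-\alpha_\pm|x|}$ for some $\alpha_\pm>0$. All derivatives of $\bar W$ are $O(\omega)$, and $\bar W-W_\pm=O(\omega)$ on $\mathbb R_\pm$.*

*Proof.* The conservation laws give

$$
T^{01}=hv/z=J,\qquad T^{11}=P+Jv=\tfrac34J(v_-+v_+).
$$

Since $\Pi=(4P-h)/3$, these determine $h$ and $s$. For a stationary solution, $Df=vNf$ for every function $f(x)$. Hence (2.1) gives

$$
De=-h\theta,\qquad DP=-hv^2\theta,\qquad D\varphi=v\theta, \tag{2.4}
$$

and $(K-v^2)\theta=-s/\tau$. On $[v_+,v_-]$ we have $K-v^2\ge K_0-v_-^2>0$. Thus $v$ solves a scalar autonomous equation with simple rest points $v_\pm$, and the assertions follow. ∎

If $v_-^2>K_0$, then $K-v^2$ vanishes at a point where $s>0$. If $v_-^2=K_0$, then $v'$ does not tend to zero as $v\to v_-$. In neither case is there a smooth profile; compare [21].

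From now on, $e,h,s,v,K,\tau,u,n,D,N$ refer to the profile. For a function $f(v)$, put

$$
\dot f=\frac{Df}{\theta}=vz\frac{df}{dv}.
$$

**Lemma 2.2.** *Let $r=(\frac13+s)/(1-s)$. Then $0<s<\frac13$ and*

$$
\dot z=-2v^2z,\qquad \dot s=(1-s)(r-v^2),\qquad v^2\ge \frac{r^2}{K_0}, \tag{2.5}
$$

$$
\tfrac83s-4s^2\le(v_--v_+)^2<\frac{m^2}{K_0}. \tag{2.6}
$$

*The first inequality in (2.6) is an equality at the maximum of $s$.*

*Proof.* Since $v_-+v_+<4/3$, we have $s<(v-\frac13)/(1+v)<\frac13$. The formula for $s$ can be written as

$$
(1-s)v^2-(v_-+v_+)v+\tfrac13+s=0 .
$$

Differentiating (2.3) and using this equation gives $\dot s$. For each value of $s$ on the profile, both roots of the quadratic lie in $(v_+,v_-)$, and their product is $r$. Hence $v\ge r/v_-$.

The discriminant is $(v_--v_+)^2-\frac83s+4s^2$. It is nonnegative and vanishes at the maximum of $s$. Finally, $v_--v_+=v_--1/(3v_-)$ increases with $v_-$, and $v_-<\sqrt{K_0}$. ∎

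**Main result.** We consider two classes of coefficients.

- **(A)** $0<m<2/3$, $\ 4/3\le\lambda\le2$, and the profile is causal.
- **(B)** $m=\lambda=2/3$, so that $K\equiv1$.

**Theorem 2.1.** *Let $\bar W$ be any profile of Lemma 2.1, and assume (A) or (B). There are $\epsilon_*,C>0$ with the following property. If $\|W_0-\bar W\|_{H^2}\le\epsilon_*$, then (1.1) has a unique global solution with initial value $W_0$ and*

$$
W-\bar W\in C([0,\infty);H^2)\cap C^1([0,\infty);H^1).
$$

*There is a $C^1$ shift $X$, with $X(0)=0$, such that $w(t,y)=W(t,y+X(t))-\bar W(y)$ satisfies*

$$
\sup_{t\ge0}\|w\|_{H^2}^2+\int_0^\infty\big(\|w_y\|_{H^1}^2+\|w_3\|_{L^2}^2+|X'|^2\big)\,dt\le C\|W_0-\bar W\|_{H^2}^2. \tag{2.7}
$$

*Moreover,*

$$
\lim_{t\to\infty}\ \sup_{x\in\mathbb R}|W(t,x)-\bar W(x-X(t))|=0,\qquad \lim_{t\to\infty}X'(t)=0. \tag{2.8}
$$

**Remark 2.1.** Causality in (A) is automatic when $5m+\lambda\le4$. Indeed, then $m\le8/15$, so $m^2/K_0<1/3$, and (2.6) gives $s<1/6$. Consequently $K\le\frac13+m+\frac16(\lambda-m)\le1$.

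The kinetic and holographic coefficients both satisfy this condition. Thus *every* smooth shock profile in these two theories is stable. The ratio

$$
\frac{e_+}{e_-}=\frac{9v_-^2-1}{3(1-v_-^2)}
$$

ranges up to $11/3$ in the first theory and about $14$ in the second.

**Remark 2.2.** In case (B), every Lax shock has a smooth profile. Both $e_+/e_-$ and the upstream Lorentz factor can be arbitrarily large.

**Remark 2.3.** The constants depend on the profile. We do not treat other coefficients, such as the truncated theory $\lambda=0$. Nor do we treat profiles with subshocks or nonplanar perturbations.

## 3. Reformulation of the problem

### 3.1. Construction of flux variables

The linearization of (2.2) at $\bar W$ is $w_t=\mathcal Lw$, where

$$
\mathcal Lw=-A(\bar W)w_x+dQ(\bar W)w-\big(dA(\bar W)w\big)\bar W',\qquad \mathcal L\bar W'=0 .
$$

Let $\zeta[w]=(\frac13-K)w_1+w_3$. This is the linear form $dP-K\,de$ applied to $w$. Define $\mathcal Tw=(V,U,G)$ by

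$$
Vu^\alpha+Un^\alpha=-dT^{\alpha1}(\bar W)w,\qquad G=-\tau\zeta[\mathcal Lw]-\frac svV. \tag{3.1}
$$

Thus $\mathcal T$ is a first-order differential operator, and $\mathcal T\bar W'=0$. Set

$$
k=\frac1{3(1-s)}-b(1-s),\qquad c=\frac13-ks,\qquad M=K-c=m+bs^2+\frac{s}{3(1-s)}. \tag{3.2}
$$

**Lemma 3.1.** *If $w$ is smooth and $w_t=\mathcal Lw$, then*

$$
\begin{aligned}
DV+NU+\theta(V+vU)&=0,\\
DU+K\Xi&=G/\tau,\\
DG-M\Xi&=-G/\tau+\theta F,
\end{aligned}\tag{3.3}
$$

*where $\Xi=NV+\theta(U+V/v)$ and $F=kG-s(2vV-U)$.*

*Proof.* Let $\delta f$ denote the differential of a state function $f$ applied to $\delta W=w_t$, which also solves the linearized equations. The vector $Y=Vu+Un$ satisfies

$$
\partial_xY^\alpha=\delta T^{\alpha0},\qquad \partial_tY^\alpha=-\delta T^{\alpha1}.
$$

Equivalently, $NY=\delta e\,u+h\,\delta\varphi\,n$ and $DY=-h\,\delta\varphi\,u-\delta P\,n$. Since $Nu=\theta n$ and $Nn=\theta u$, we obtain

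$$
\delta e=NV+\theta U,\quad h\,\delta\varphi=NU+\theta V=-DV-v\theta U,\quad \delta P=-DU-v\theta V. \tag{3.4}
$$

This proves the first equation.

Put $g=-V\cosh\varphi/h$, and let $\Delta f$ denote the differential applied to $\Delta W=\delta W+g\bar W'$. By (2.3), (2.4) and (3.4),

$$
\Delta e=\Xi,\qquad \Delta P=-DU,\qquad Z:=\Delta P-K\Delta e=-G/\tau .
$$

This proves the second equation.

Let $R=\Pi/\tau$. The linearization of the last equation in (2.1) is

$$
\mathcal R[\delta W]:=D\delta P-KD\delta e+h\theta\,\delta K+\delta R-\frac Rv\,\delta\varphi=0 .
$$

As $\mathcal R[\bar W']=0$, we have $\mathcal R[\Delta W]=-R\,Dg/\sinh\varphi$. Also,

$$
h\Delta\varphi=-DV-\theta(vU+V),\qquad \frac{h\,Dg}{\sinh\varphi}=-\frac{DV+\theta(1+2v^2)V}{v}.
$$

The terms containing $DV$ cancel, leaving

$$
DZ+(DK)\Xi+h\theta\,\Delta K+\Delta R=\frac{s\theta}{\tau}(2vV-U).
$$

Regard $K$ as a function of $(e,P)$, so that $hK_P=b(1-s)$. Then

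$$
(DK)\Xi+h\theta\,\Delta K=\theta b(1-s)(\Delta P-v^2\Xi)=b(1-s)\Big(\theta Z-\frac s\tau\Xi\Big).
$$

Finally,

$$
\tau\Delta R=Z+\Big(K-\frac13+\frac s{3(1-s)}\Big)\Xi,\qquad \frac{D\tau}\tau=\frac\theta{3(1-s)} .
$$

Substitution into $DG=-(D\tau)Z-\tau DZ$ gives the third equation. ∎

Since $Kv^2<1$, system (3.3) can be solved for the time derivatives. Write it as $\Psi_t=\mathcal M\Psi$, with $\Psi=(V,U,G)$. Applying Lemma 3.1 at $t=0$ to arbitrary smooth compactly supported data gives the identity of differential operators

$$
\mathcal T\mathcal L=\mathcal M\mathcal T. \tag{3.5}
$$

### 3.2. Construction of weight function

We use the weight $a=1/h$ and the current

$$
\mathcal J=a\Big(\frac{V^2+\Theta}2\,u+UV\,n\Big), \tag{3.6}
$$

where

$$
\Theta=\begin{cases}
\dfrac{(U+G)^2}{c}+\dfrac{G^2}{M}&\text{in case (A)},\\[3mm]
U^2+\dfrac{(G+MU)^2}{cM+s/(2z)}&\text{in case (B)}.
\end{cases}
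$$

Section 5 shows that $c\ge1/6$, and $M\ge m$ by (3.2). In both cases $U^2\le K\Theta$. Since $Kv^2\le v_-^2<1$, it follows that $\mathcal J^0=\frac12\mathbf S\Psi\cdot\Psi$ with a uniformly positive definite symmetric matrix $\mathbf S(x)$.

### 3.3. Construction of shift function

By (2.1), the function $\zeta_0=\zeta[\bar W']$ equals $-\Pi/(\tau\sinh\varphi)$. Thus $|\zeta_0|$ is comparable to $\omega$. Define

$$
\ell(w)=\Big(\int\omega^3\Big)^{-1}\int\omega^3\frac{\zeta[w]}{\zeta_0}.
$$

Then

$$
\ell(\bar W')=1,\qquad |\ell(w)|^2\le C\int\omega|w|^2. \tag{3.7}
$$

The shift is the solution of

$$
X'=-\ell\big(W(t,\cdot+X)-\bar W\big),\qquad X(0)=0. \tag{3.8}
$$

On each compact interval of existence of $W$, the right side is bounded, continuous in $t$ and Lipschitz in $X$. Hence $X$ exists there and is $C^1$.

In the coordinate $y=x-X(t)$, the perturbation satisfies

$$
w_t+\big(A(\bar W+w)-X'\big)w_y=Q(\bar W+w)-Q(\bar W)-\big(A(\bar W+w)-A(\bar W)\big)\bar W'+X'\bar W'. \tag{3.9}
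$$

Since $Q=\Pi Q_0$ and the stress of the profile is $O(\omega)$, we can also write

$$
w_t=\mathcal Lw+X'\bar W'+\mathcal N,\qquad |\mathcal N|\le C|w|\big(|w_y|+|w_3|+\omega|w|\big)+|X'||w_y|. \tag{3.10}
$$

**Notations.** We write $\|\cdot\|$ and $\langle\cdot,\cdot\rangle$ for the $L^2$ norm and product. The constants $C,c_0>0$, and those implicit in $\lesssim$, depend only on the equation and the profile. Set

$$
\mathcal D=\|w_y\|_{H^1}^2+\|w_3\|^2+\int\omega|w|^2,\qquad \mathcal E(T)=\sup_{[0,T]}\|w\|_{H^2}^2+\int_0^T\mathcal D\,dt .
$$

**Proposition 3.1** (Local existence). *There are $\epsilon_1,t_0>0$ such that data within $H^2$ distance $\epsilon_1$ of a translate of $\bar W$ generate a unique solution with $W-\bar W\in C([0,t_0];H^2)\cap C^1([0,t_0];H^1)$.*

This is the standard theorem for symmetrizable hyperbolic systems in $H^\sigma(\mathbb R)$, $\sigma>3/2$ [16]. System (2.2) is strictly hyperbolic, hence symmetrizable, near the closure of the range of $\bar W$.

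**Proposition 3.2** (A priori estimate). *There are $\epsilon_0,C_0>0$, independent of $T$, such that $\sup_{[0,T]}\|w\|_{H^2}\le\epsilon_0$ implies*

$$
\mathcal E(T)\le C_0\|w(0)\|_{H^2}^2 .
$$

### 3.4. The continuity argument

We may assume $\epsilon_0\le\epsilon_1$ and $C_0\ge1$. Take $\epsilon_*=\epsilon_0/(2\sqrt{C_0})$. As long as $\|w\|_{H^2}\le\epsilon_0$, Proposition 3.2 improves this bound to $\epsilon_0/2$. Continuity and Proposition 3.1 therefore give a global solution. Estimate (2.7) follows from Proposition 3.2 and (3.7).

### 3.5. Time-asymptotic behavior

By (3.10), $\|w_t\|^2\lesssim\mathcal D$. Thus

$$
\|w_y\|^2+\Big|\frac d{dt}\|w_y\|^2\Big|=\|w_y\|^2+2|\langle w_{yy},w_t\rangle|\lesssim\mathcal D\in L^1(0,\infty).
$$

Hence $\|w_y\|\to0$. Since $|X'|^2\lesssim\|w\|_\infty^2\lesssim\|w\|\|w_y\|$, we obtain (2.8). Theorem 2.1 is thus reduced to Proposition 3.2.

## 4. A priori estimates

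Throughout this section, $\epsilon=\sup_{[0,T]}\|w\|_{H^2}$ is small. In particular, $|w|+|w_y|+|w_t|+|X'|\lesssim\epsilon$. Put

$$
d=|w_y|+|w_3|+\omega^{1/2}(|w|+|X'|).
$$

By (3.7) and (3.10),

$$
\|d\|^2\lesssim\mathcal D,\qquad |w_t|\lesssim d,\qquad |\mathcal N|\lesssim(|w|+|X'|)\,d\lesssim\epsilon d. \tag{4.1}
$$

The following lemma is proved in Section 5.

**Lemma 4.1.** *For smooth solutions of (3.3), $\partial_\alpha\mathcal J^\alpha=-a\omega\mathcal B$, where $\mathcal B$ is a quadratic form in $(V,U,G)$ satisfying*

$$
\mathcal B\ge c_0\big(V^2+U^2+G^2/s\big).
$$

Integrating, and recalling that $\omega$ and $s$ are comparable, we get

$$
\langle\mathbf S\Psi,\mathcal M\Psi\rangle\le-c_0\mathcal G,\qquad \mathcal G:=\int\big(\omega(V^2+U^2)+G^2\big). \tag{4.2}
$$

By density, this holds for all $\Psi\in H^1$.

**Estimate of the nonlinear terms.**

**Lemma 4.2.** *Let $\mathcal P$ be a matrix differential operator of order at most two whose coefficients are smooth functions of $v\in[v_+,v_-]$. For $t\le T$,*

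$$
\Big|\int_0^t\langle\mathcal Pw,\mathcal N\rangle\,dt'\Big|\lesssim\epsilon\,\mathcal E(T).
$$

*Proof.* The terms of $\mathcal Pw$ containing derivatives contribute $O(\epsilon\mathcal D)$ by (4.1). We treat the term of order zero.

Take a smooth partition $\chi_-+\chi_+=1$, with $\chi_\pm=0$ for $\pm y<-1$, and fix one sign. Write $f\equiv0$ if

$$
\Big|\int_0^t\!\!\int\chi_\pm f\,dy\,dt'\Big|\lesssim\epsilon\,\mathcal E(T).
$$

Since $\|w\|_{L^6}^3\lesssim\|w\|^2\|w_y\|$, this holds whenever

$$
|f|\lesssim|w|d^2+|w|^3d+|X'||w|d. \tag{4.3}
$$

It also holds for the $t$-derivative of a cubic form in $w$ with constant coefficients. The same is true of its $y$-derivative, because $\chi_\pm'=O(\omega)$ and $\omega|w|^3\le|w|d^2$.

Expand $\mathcal N$ to second order and replace all coefficients by their limits at $\pm\infty$. The errors satisfy (4.3). It remains to prove

$$
w_iw_j\,\partial_yw_l\equiv0,\qquad w_iw_jw_3\equiv0. \tag{4.4}
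$$

The ideal Euler system at $W_\pm$ has two distinct speeds $\mu_1,\mu_2$. Let $\xi_1,\xi_2$ be the corresponding characteristic combinations of $dT^{\alpha0}(W_\pm)w$. Then $(\xi_1,\xi_2,w_3)$ are linear coordinates. On the support of $\chi_\pm$, equation (3.10) takes the form

$$
\partial_t\xi_i+\mu_i\partial_y\xi_i=\nu_i\partial_yw_3+\rho_i,\qquad \partial_tw_3+\beta w_3=\nu\cdot w_y+\rho_3 .
$$

Here the coefficients are constant, $|w|^2|\rho|$ satisfies (4.3), and

$$
\beta=\frac{1-v^2/3}{\tau\cosh\varphi\,(1-K_0v^2)}\Big|_{W_\pm}>0 .
$$

Consider the first expression in (4.4) in these coordinates. A monomial containing $w_3$ satisfies (4.3), after one integration by parts if necessary. The terms $\xi_i^2\partial_y\xi_i$ are exact derivatives. For the mixed terms, $2\xi_1\xi_2\partial_y\xi_1\equiv-\xi_1^2\partial_y\xi_2$, and therefore

$$
0\equiv\partial_t(\xi_1^2\xi_2)\equiv(\mu_1-\mu_2)\,\xi_1^2\partial_y\xi_2 .
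$$

Interchanging the indices completes the proof of the first relation. For the second, the equation for $w_3$ now gives

$$
\beta w_iw_jw_3\equiv-w_iw_j\partial_tw_3\equiv w_3\,\partial_t(w_iw_j)\equiv0 .\qquad∎
$$

**Estimate in the shock layer.**

**Proposition 4.1.** *We have*

$$
\int_0^T\!\!\int\omega|w|^2\,dy\,dt\lesssim\|w(0)\|_{H^2}^2+\epsilon\,\mathcal E(T). \tag{4.5}
$$

*Proof.* Let $\Psi=\mathcal Tw$. By (3.5), (3.10) and $\mathcal T\bar W'=0$, we have $\Psi_t=\mathcal M\Psi+\mathcal T\mathcal N$. Hence (4.2) gives

$$
\frac12\frac d{dt}\langle\mathbf S\Psi,\Psi\rangle+c_0\mathcal G\le\langle\mathcal T^*\mathbf S\mathcal Tw,\mathcal N\rangle .
$$

By Lemma 4.2, $\int_0^T\mathcal G\,dt$ is bounded by the right side of (4.5).

Next, (3.8) and (3.10) imply

$$
\frac d{dt}\ell(w)+\ell(w)=\ell(\mathcal Lw)+\ell(\mathcal N).
$$

Since $\tau\zeta[\mathcal Lw]=-G-sV/v$, we have $|\ell(\mathcal Lw)|^2\lesssim\mathcal G$. Also $|\ell(\mathcal N)|^2\lesssim\epsilon^2\mathcal D$. Thus $\int_0^T\ell(w)^2\,dt$ obeys the same bound. It now suffices to show

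$$
\int\omega|w|^2\lesssim\mathcal G+\ell(w)^2. \tag{4.6}
$$

The pointwise linear map $w\mapsto(V,U,\zeta[w])$ has a bounded inverse. Indeed, $V=U=0$ implies $hw_2=-vw_1$ and $\zeta[w]=(v^2-K)w_1$, and $K-v^2>0$ on the compact interval $[v_+,v_-]$.

The linearization of the last equation in (2.1) shows that

$$
\cosh\varphi\;\zeta[\mathcal Lw]+\sinh\varphi\;\partial_y\zeta[w]
$$

is a linear function of $w$ with bounded coefficients. Therefore

$$
\partial_y\zeta[w]=\gamma(y)\zeta[w]+f,
$$

where $f$ is a linear combination of $V,U,G$ with bounded coefficients. Taking $w=\bar W'$ gives $\zeta_0'=\gamma\zeta_0$. Thus $g=\zeta[w]/\zeta_0$ satisfies $g'=f/\zeta_0$.

Apply on each half-line the Hardy inequality

$$
\int_0^\infty e^{-\alpha y}|g-g(0)|^2\le\frac4{\alpha^2}\int_0^\infty e^{-\alpha y}|g'|^2 .
$$

Since $\ell(w)$ is the mean of $g$ with respect to $\omega^3dy$, we obtain the Poincaré inequality

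$$
\int\omega^3|g-\ell(w)|^2\lesssim\int\omega^3|g'|^2\lesssim\int\omega f^2\lesssim\mathcal G .
$$

This bounds $\int\omega\,\zeta[w]^2$ and proves (4.6). ∎

**Estimate of the $L^2$ norm.**

**Lemma 4.3.** *The quantity $\sup_{[0,T]}\|w\|^2+\int_0^T\|w_3\|^2dt$ is bounded by the right side of (4.5).*

*Proof.* With $\psi=hw_2$, the linearized equations are, up to terms $O(\omega|w|)$,

$$
Dw_1+N\psi=0,\quad D\psi+N(\tfrac13w_1+w_3)=0,\quad Dw_3+(K-\tfrac13)N\psi=-\frac{w_3}\tau .
$$

The current

$$
\frac12\Big(\frac{w_1^2}3+\psi^2+\frac{w_3^2}{K-1/3}\Big)u+\psi\Big(\frac{w_1}3+w_3\Big)n
$$

has divergence $-w_3^2/(\tau(K-\frac13))+O(\omega|w|^2)$. Its time component $\frac12\mathbf S_0w\cdot w$ is uniformly positive definite because $Kv^2\le v_-^2<1$. For (3.10), this yields

$$
\frac12\frac d{dt}\langle\mathbf S_0w,w\rangle+c_0\|w_3\|^2\le C\int\omega|w|^2+\langle\mathbf S_0w,\mathcal N\rangle,
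$$

where we used (3.7) for the shift term. Apply Lemma 4.2 and Proposition 4.1. ∎

**Estimate of the derivatives.**

**Lemma 4.4.** *Let $g_1=|w_3|+\omega^{1/2}(|w|+|X'|)$ and $g_2=d$. For $j=1,2$,*

$$
\sup_{[0,T]}\|\partial_y^jw\|^2+\int_0^T\|\partial_y^jw\|^2dt\lesssim\|w(0)\|_{H^2}^2+\sup_{[0,T]}\|\partial_y^{j-1}w\|^2+\int_0^T\|g_j\|^2dt .
$$

*Proof.* The computation for $j=2$ is justified by the usual mollification argument. Choose a smooth matrix $L(W)$ with $LAL^{-1}=\operatorname{diag}(\Lambda_i)$, and set $p=L(\bar W+w)\partial_y^jw$. Differentiating (3.9) gives

$$
\partial_tp_i+\big(\Lambda_i(\bar W+w)-X'\big)\partial_yp_i=\sum_l\beta_{il}p_l+O\big((\omega+\epsilon)|p|+g_j\big),
$$

where $(\beta_{il})=(L\,dQ\,L^{-1})(\bar W)$.

At $W_\pm$, the eigenvectors $r_i$ of $A$ are $\mathbf S_0$-orthogonal. In the coordinates $(w_1,\psi,w_3)$ they are $(1,0,-\frac13)$ and $(1,\pm\sqrt{K_0},m)$. By the identity in Lemma 4.3,

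$$
\beta_{ii}(\pm\infty)=-\frac{(r_i)_3^2}{\tau m\;\mathbf S_0r_i\cdot r_i}<0 .
$$

Hence $\beta_{ii}\le-c_0+C\omega$.

The speeds $\bar\Lambda_i=\Lambda_i(\bar W)$ stay away from zero, since $0<v<\sqrt K$ on $[v_+,v_-]$. Define the bounded positive weights

$$
\alpha_i(y)=\exp\Big(-C_1\operatorname{sgn}(\bar\Lambda_i)\int_0^y\omega\Big).
$$

Taking $C_1$ large and then $\epsilon$ small, we obtain

$$
\frac12\frac d{dt}\sum_i\int\alpha_ip_i^2+c_0\|p\|^2\le\sum_{i\ne l}\int\alpha_i\beta_{il}p_ip_l+C\|g_j\|^2. \tag{4.7}
$$

To cancel the sum on the right, put $q=L(\bar W)\partial_y^{j-1}w$. By (3.9),

$$
|\partial_tq_i+\bar\Lambda_i\partial_yq_i|+|q_y-p|+\omega|q|\lesssim g_j+\epsilon|p| .
$$

For $i\ne l$, let $\kappa_{il}=\alpha_i\beta_{il}/(\bar\Lambda_i-\bar\Lambda_l)$. Then $\kappa_{il}'=O(\omega)$, and integration by parts gives

$$
\frac d{dt}\int\kappa_{il}\,q_i\,\partial_yq_l=-\int\alpha_i\beta_{il}p_ip_l+O\big(\epsilon\|p\|^2+\|g_j\|\|p\|+\|g_j\|^2\big).
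$$

Adding these identities to (4.7) gives $\mathcal F_j'+c_0\|\partial_y^jw\|^2\le C\|g_j\|^2$, where

$$
c_0\|\partial_y^jw\|^2-C\|\partial_y^{j-1}w\|^2\le\mathcal F_j\le C\|w\|_{H^j}^2 .
$$

Integration in time completes the proof. ∎

**Proof of Proposition 3.2.** Proposition 4.1, Lemma 4.3 and (3.7) control $\int_0^T\|g_1\|^2dt$. Apply Lemma 4.4 with $j=1$, and then with $j=2$, noting that $g_2=g_1+|w_y|$. The result is

$$
\mathcal E(T)\le C\|w(0)\|_{H^2}^2+C\epsilon\,\mathcal E(T).
$$

For small $\epsilon$, the last term is absorbed. ∎

## 5. Appendix

We prove Lemma 4.1. By (2.4), the weight $a=1/h$ satisfies

$$
\partial_\alpha(au^\alpha)=a\theta(2+v^2),\qquad \partial_\alpha(an^\alpha)=a\theta\Big(\frac1v+2v\Big). \tag{5.1}
$$

We will also use $F=kG+3sU-2s(vV+U)$.

### 5.1. Case (A)

Put $H=U+G$ and $S=H/c+G/M$. By (3.3), $DH=-c\,\Xi+\theta F$. In the divergence of (3.6), the terms $VNU$ and $UNV$ cancel. Using (5.1) and $-1/\tau=\theta(K-v^2)/s$, we find $\partial_\alpha\mathcal J^\alpha=a\theta\mathcal B$, with

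$$
\begin{aligned}
\mathcal B={}&\frac{v^2}2V^2+vUV-U^2+\Big(1+\frac{v^2}2-\frac{\dot c}{2c}\Big)\frac{H^2}c\\
&+\Big(1+\frac{v^2}2-\frac{\dot M}{2M}+\frac{K-v^2}s\Big)\frac{G^2}M+FS .
\end{aligned}
$$

Completing the square gives

$$
\mathcal B=\tfrac12(vV+U-2sS)^2+a_1H^2+a_2HG+a_3G^2, \tag{5.2}
$$

where

$$
\begin{aligned}
ca_1&=1+\frac{v^2}2+3s-\frac{3c}2-\frac{\dot c}{2c}-\frac{2s^2}c,\\
a_2&=3+\frac{k-3s}c+\frac{s(3c-4s)}{cM},\\
Ma_3&=1+\frac{v^2}2+\frac{K-v^2}s+k-3s-\frac{3M}2-\frac{\dot M}{2M}-\frac{2s^2}M .
\end{aligned}
$$

**Bounds on the profile.** Assumption (A) gives

$$
\tfrac43-m\le b\le2-m,\qquad bs\le\tfrac23-m,\qquad\text{hence}\qquad b(1-s)\ge\tfrac23. \tag{5.3}
$$

Suppose $s\ge1/6$ somewhere. Then (5.3) gives $m\le8/15$, whereas (2.6) gives $m^2/K_0>1/3$. These are incompatible.

Using $m/K_0\le2/3$ in (2.6), we now get $2s\le2m/3$. The equality case in (2.6) gives $(v_--v_+)^2<1/3$, and so $v_-^2<7/8$. Thus

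$$
s<\tfrac16,\qquad s\le\tfrac m3,\qquad \tfrac18<z<1,\qquad 0<-k\le\tfrac53, \tag{5.4}
$$

where the last bound follows from (3.2) and (5.3).

Next, $bs\le2/9$. For $m\ge4/9$ this follows from (5.3). For $m\le4/9$, (2.6) gives

$$
bs\le m(2-m)\frac m{2K_0}\le\frac{16}{81}.
$$

Since $b\le2$,

$$
-ks\le bs(1-s)-\frac s3\le bs\Big(\frac56-\frac{bs}2\Big)<\frac16 .
$$

Consequently,

$$
\tfrac13\le c\le\min\big\{\tfrac12,\ \tfrac13+\tfrac53s\big\},\qquad m\le M\le\tfrac23. \tag{5.5}
$$

By (2.5), $\dot s\le(1-s)\,r(1-r/K_0)\le K_0/4$. Moreover, $\dot s>0$ requires $v^2<r<3/5$, and hence $z>2/5$. The preceding bounds also give

$$
0\le\frac{dc}{ds}=b(1-2s)-\frac1{3(1-s)^2}\le2-K_0,\qquad 0\le\frac{dM}{ds}=2bs+\frac1{3(1-s)^2}\le1 .
$$

It follows that

$$
\dot c\le\tfrac14,\qquad \dot M\le\tfrac58K_0z. \tag{5.6}
$$

Finally, (2.3) gives

$$
\frac{K-v^2}s\ge b+z\,\frac{v_-+v}{v-v_+}\ge b+\frac{2zv_-}{v_--v_+}\ge b+\frac{2K_0z}m. \tag{5.7}
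$$

**The diagonal coefficients.** By convexity, on $[\frac13,\frac12]$,

$$
\frac{3c}2+\frac1{8c}\le\frac78+\frac34\Big(c-\frac13\Big).
$$

Also $2s^2/c\le s$. Hence (5.5) and (5.6) give $ca_1\ge\frac18+\frac34s+\frac12v^2$. Using (5.5) once more,

$$
a_1\ge\tfrac38+v^2=\tfrac{11}8-z. \tag{5.8}
$$

For $a_3$, note that $b+k\ge\frac13+\frac23s$ and $2s^2/M\le\frac23s$. By (5.4)–(5.7) and $K_0/m\ge3/2$,

$$
Ma_3\ge-\frac16+\frac{v^2}2+\frac{27K_0z}{16m}\ge\frac13+2z .
$$

Therefore

$$
a_3\ge\tfrac12+3z. \tag{5.9}
$$

**The mixed coefficient.** We claim that $|a_2|\le2$. Since $c=\frac13+|k|s$ and $|k|\le\frac53$, we have $|k|+3s\le5c$. Also $0<3c-4s\le\frac76$. Thus $a_2\ge-2$.

For the upper bound, the identity $|k|-c=b(1-s)^2-\frac23$ gives

$$
c(2-a_2)\ge b(1-s)^2-\frac23+3s-\frac{7s}{6m}.
$$

If $m\ge1/2$, this is nonnegative because $b(1-s)\ge2/3$. If $m\le1/2$, use $b(1-s)^2\ge(\frac43-m)(1-2s)$ and $s\le m/3$ to obtain

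$$
c(2-a_2)\ge\frac23-m-s\Big(\frac7{6m}-\frac13-2m\Big)\ge\frac{(1-2m)(5-6m)}{18}\ge0 .
$$

**Conclusion.** For $1/8\le z\le1$, concavity gives

$$
\Big(\frac{11}8-z\Big)\Big(\frac12+3z\Big)\ge\frac{35}{32}>1\ge\frac{a_2^2}4 .
$$

Thus $a_1H^2+a_2HG+(\frac12+3z)G^2$ is uniformly positive definite. The remaining coefficient $a_3-\frac12-3z$ is nonnegative. It is also at least $c_0/s-C$, because $K-v^2\ge K_0-v_-^2>0$.

Hence (5.2) controls $H^2+G^2/s$, and therefore $U^2$ and $S^2$. Its first term then controls $V^2$, since $v\ge v_+>0$. This proves Lemma 4.1 in case (A).

### 5.2. Case (B)

Here $K=1$ and $b=0$. Since $0<s<1/3$,

$$
k=\frac1{3(1-s)}\in\Big[\frac13,\frac12\Big],\qquad c=k(1-2s)\in\Big[\frac13-\frac s2,\ \frac13\Big],\qquad M=1-c .
$$

By (2.5),

$$
\dot s=(1-s)z-\tfrac23(1-3s),\qquad \dot M=3k^2\dot s=kz-\iota,\qquad \iota:=2k^2(1-3s)\in\big[0,\tfrac29\big].
$$

Put

$$
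\mathcal A=cM+\frac s{2z},\qquad S=\frac{G+MU}{\mathcal A},\qquad E=U-cS .
$$

Then $G=-ME+\frac s{2z}S$, and (3.3) gives

$$
D(\mathcal AS)=-\frac{cG}\tau+\theta(F+\dot MU).
$$

Using (5.1), we again obtain $\partial_\alpha\mathcal J^\alpha=a\theta\mathcal B$, now with

$$
\mathcal B=\frac12(vV+U)^2-\frac z2U^2+\Big(\mathcal A\Big(1+\frac{v^2}2\Big)-\frac{\dot{\mathcal A}}2\Big)S^2+(F+\dot MU)S-\frac zsGE .
$$

Substitute $U=E+cS$ and

$$
\dot{\mathcal A}=(c-M)\dot M+\frac{\dot s+2v^2s}{2z}.
$$

The result is

$$
\mathcal B=\tfrac12(vV+U-2sS)^2+b_1E^2+b_2ES+b_3S^2,
$$

where

$$
\begin{aligned}
b_1&=z\Big(\frac Ms-\frac12\Big),\\
b_2&=-\frac12+2ksz-\iota+3s-kM,\\
b_3&=\frac32cM+3sc-2s^2+ksz-\frac\iota2+\frac s2-\frac14+\frac1{2z}\Big(\frac13-s\Big(\frac12-k\Big)\Big).
\end{aligned}
$$

The inequality $M/s\ge5/2$ is equivalent to $(1-3s)(4-5s)\ge0$. Thus $b_1\ge2z$.

The function $kM=(2-s)/(9(1-s)^2)$ is increasing and convex on $[0,\frac13]$, so $\frac29\le kM\le\frac29+\frac7{12}s$. Therefore

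$$
-\tfrac{17}{18}\le b_2\le\tfrac{11}{18}.
$$

For $b_3$, use

$$
cM\ge\frac29-\frac s4,\qquad 3sc\ge\frac s2,\qquad 2s^2\le\frac{2s}3,\qquad s\Big(\frac12-k\Big)=\frac{s(1-3s)}{6(1-s)}\le\frac1{48}.
$$

These give

$$
b_3\ge\frac5{32z}-\frac1{36}-\frac s{24}\ge\frac{11}{96z}.
$$

Consequently,

$$
4b_1b_3\ge\frac{11}{12}>\Big(\frac{17}{18}\Big)^2\ge b_2^2 .
$$

On a fixed profile, $z\ge1-v_-^2>0$ and $b_1\ge c_0/s$. Hence $\mathcal B$ controls $E^2/s+S^2$, and therefore $U^2+G^2/s$. The completed square controls $V^2$. This proves Lemma 4.1 in case (B), and completes the proof of Theorem 2.1. ∎

## References

[1] R. Baier, P. Romatschke, D. T. Son, A. O. Starinets and M. A. Stephanov. Relativistic viscous hydrodynamics, conformal invariance, and holography. *JHEP* 04 (2008), 100.

[2] J. Bärlin. Spectral stability of shock profiles for hyperbolically regularized systems of conservation laws. *Arch. Ration. Mech. Anal.* (2024), arXiv:2208.12165.

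[3] I. Bouras et al. Investigation of shock waves in the relativistic Riemann problem: a comparison of viscous fluid dynamics to kinetic theory. arXiv:1006.0387 (2010).

[4] A. Chaddha and M. Reintjes. Dissipative relativistic fluid flow: a simple Lorentz invariant causal model capturing entropy shocks in its zero viscosity limit. arXiv:2412.21093.

[5] G. S. Denicol, H. Niemi, E. Molnár and D. H. Rischke. Derivation of transient relativistic fluid dynamics from the Boltzmann equation. *Phys. Rev. D* 85 (2012), 114047.

[6] H. Freistühler. Nonexistence and existence of shock profiles in the Bemfica–Disconzi–Noronha model. *Phys. Rev. D* 103 (2021), 124045.

[7] H. Freistühler and B. Temple. Causal dissipation and shock profiles in the relativistic fluid dynamics of pure radiation. *Proc. R. Soc. A* 470 (2014), 20140055.

[8] J. Goodman. Nonlinear asymptotic stability of viscous shock profiles for conservation laws. *Arch. Ration. Mech. Anal.* 95 (1986), 325–344.

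[9] J. Goodman. Remarks on the stability of viscous shock waves. In *Viscous Profiles and Numerical Methods for Shock Waves*, SIAM, 1991.

[10] G. H. Hardy, J. E. Littlewood and G. Pólya. *Inequalities*. Cambridge University Press, 1952.

[11] L. He and F. Huang. Nonlinear stability of large amplitude viscous shock wave for general viscous gas. *J. Differential Equations* 269 (2020), 1226–1242.

[12] F. Huang, Y. Wang and J. Zhang. Time-asymptotic stability of composite waves of degenerate Oleinik shock and rarefaction for non-convex conservation laws. arXiv preprint, 2024.

[13] W. Israel and J. M. Stewart. Transient relativistic thermodynamics and kinetic theory. *Ann. Physics* 118 (1979), 341–372.

[14] M.-J. Kang and A. Vasseur. $L^2$-contraction for shock waves of scalar viscous conservation laws. *Ann. Inst. H. Poincaré C* 34 (2017), 139–156.

[15] M.-J. Kang, A. Vasseur and Y. Wang. Time-asymptotic stability of composite waves of viscous shock and rarefaction for barotropic Navier–Stokes equations. *Adv. Math.* 419 (2023), 108963.

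[16] T. Kato. The Cauchy problem for quasi-linear symmetric hyperbolic systems. *Arch. Ration. Mech. Anal.* 58 (1975), 181–205.

[17] C. Mascia and K. Zumbrun. Stability of large-amplitude shock profiles of general relaxation systems. *SIAM J. Math. Anal.* 37 (2005), 889–913.

[18] C. Mascia and K. Zumbrun. Spectral stability of weak relaxation shock profiles. arXiv:0803.0520.

[19] A. Matsumura and K. Nishihara. On the stability of travelling wave solutions of a one-dimensional model system for compressible viscous gas. *Japan J. Appl. Math.* 2 (1985), 17–25.

[20] D. D. de Oliveira and G. S. Denicol. Breakdown of smooth shock solutions in transient relativistic hydrodynamics. arXiv:2607.15756 (2026).

[21] T. S. Olson and W. A. Hiscock. Plane steady shock waves in Israel–Stewart fluids. *Ann. Physics* 204 (1990), 331–350.

[22] R. Plaza and K. Zumbrun. An Evans function approach to spectral stability of small-amplitude shock profiles. arXiv:math/0205180.

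[23] J. Shatah. Normal forms and quadratic nonlinear Klein–Gordon equations. *Comm. Pure Appl. Math.* 38 (1985), 685–696.

[24] Y. Shizuta and S. Kawashima. Systems of equations of hyperbolic-parabolic type with applications to the discrete Boltzmann equation. *Hokkaido Math. J.* 14 (1985), 249–275.

[25] A. Vasseur and L. Yao. Nonlinear stability of viscous shock wave to one-dimensional compressible isentropic Navier–Stokes equations with density dependent viscous coefficient. *Commun. Math. Sci.* 14 (2016), 2215–2228.
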